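\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\C{{\mathbb C}}
\def\cA{{\cal A}}
\def\cU{{\cal U}}
\def\cQ{{\cal Q}}
\def\cN{{\cal N}}
\def\cZ{{\cal Z}}
\def\cL{{\cal L}}
\def\q{{\mathfrak q}}
\def\e{\varepsilon}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}
\title{Quasi-locality of $(2+1)$--dimensional integrable equations without a Lax operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhailov and Yamilov conjectured that the symmetries and conservation laws of integrable equations in $2+1$ dimensions contain no nonlocal operators other than $D_x^{-1}D_y$ and its inverse. Wang proved this for the flows generated by scalar Lax operators. We prove it without a Lax operator for reversible quasi-local systems, under two conditions on the dispersion law. A nonlocal symmetry with an odd quasi-local linear part is quasi-local, and so is a conserved functional with a quasi-local quadratic part. For a class of scalar equations containing the KP, mKP and Harry Dym equations, no condition on the symmetry is needed. The proof rests on a necessary and sufficient condition for a symbol to be quasi-local. We also construct a noncommutative quasi-local ring and extend Wang's theorem to it.
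\end{abstract}

\section{Introduction}
The symmetry approach to $(1+1)$--dimensional evolution equations works in a ring that is fixed in advance, the ring of local functions. In $2+1$ dimensions this ring is too small. Already the Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{KP}
u_t=u_{xxx}+6uu_x+3\Theta u_y,\qquad \Theta=D_x^{-1}D_y,
\end{equation}
contains an integral, and its higher symmetries contain iterated ones.

In 1998, Mikhailov and Yamilov \cite{MY} noticed that the known symmetries and conservation laws can all be written with $\Theta$ and $\Theta^{-1}$ alone. They called such expressions quasi-local and based an integrability test on them. In 2006, Wang \cite{W06} proved the quasi-locality of the commutative hierarchies attached to three types of scalar Lax operators; see also the review \cite{MNW}. She left open the definition of the corresponding noncommutative ring. Quasi-local polynomials have since been the setting for the construction of master symmetries \cite{W15,Se} and for the classification of scalar equations of orders three and five \cite{FMN,NF}.

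These results concern hierarchies that have been constructed by a specific method. They do not say whether an equation can have other symmetries, in which $D_x^{-1}$ or $D_y^{-1}$ stands alone. They also give no reason to expect quasi-locality when a Lax operator is not known, which is the situation in a classification problem. We are not aware of an earlier theorem that does so.

In this paper we derive quasi-locality from the determining equation itself. The main assumption is that the equation is reversible, that is, invariant under $(x,y,t)\mapsto(-x,-y,-t)$. All the equations in the lists of \cite{FMN,NF} have this property. Theorem \ref{T1} characterises quasi-local symbols by their boundedness along finitely many subspaces. Theorems \ref{T2} and \ref{T3}, the main results, establish this boundedness for symmetries and conserved functionals. Theorem \ref{T4} solves the noncommutative problem and contains the theorem of \cite{W06} as its commutative reduction.

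The study of additional invariants through resonant denominators goes back to Zakharov and Schulman \cite{ZS}. The normal form in Section \ref{S4} is modelled on the classical one for reversible vector fields \cite{Mo}.

\section{Nonlocal polynomials and symbolic representation}
\subsection{Nonlocal and quasi-local polynomials}
Let $u=(u^1,\dots,u^d)$, and let $\cU$ be the ring of complex polynomials without constant term in the components of $u$ and their $x$- and $y$-derivatives. The {\bf quasi-local} polynomials form the smallest ring $\cU(\Theta)\supset\cU$ that is stable under $\Theta^{\pm1}$. The {\bf nonlocal} polynomials form the smallest ring containing $\cU$ that is stable under $D_x^{-1}$ and $D_y^{-1}$. Nothing depends explicitly on $x,y,t$. As in \cite{W06}, integration constants are zero, and expressions with the same symbol are identified.

The {\bf degree} of a monomial is its degree in $u$. Its {\bf weight} is the number of differentiations minus the number of integrations, so quasi-local monomials have nonnegative weight. An expression is {\bf odd} or {\bf even} if all its weights are. The equation $u_t=F$ is {\bf reversible} if $F$ is odd.

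We allow formal series $X=X_1+X_2+\cdots$, where $X_k$ has degree $k$. A series is called nonlocal or quasi-local if each of its terms is. This covers analytic equations expanded at a constant solution.

\subsection{Symbolic representation}
Put $p_i=(\xi_i,\eta_i)$. The symbol of $X_k$ is obtained by substituting $u=\sum_{i=1}^k v_i\exp(\xi_ix+\eta_iy)$, keeping the part that is linear in each $v_i\in\C^d$, and dropping the exponential. We denote it by $X_k(p_1,\dots,p_k)$. It is a $k$-linear map, invariant under permutations of the pairs $(p_i,v_i)$.

We set $p_0=-p_1-\dots-p_k$ and call $0,1,\dots,k$ the {\bf legs}. Leg $0$ is the output. Let
$$V_k=\{(p_0,\dots,p_k):\ p_0+\dots+p_k=0\},$$
and let $R_k$ and $K_k$ be the polynomial and the rational functions on $V_k$. For a set $I$ of legs we write $p_I=(\xi_I,\eta_I)=\sum_{i\in I}p_i$ and $\theta_I=\eta_I/\xi_I$.

A collection $T$ of nonempty subsets of $\{1,\dots,k\}$ is {\bf laminar} if any two members are nested or disjoint. The sets of factors to which the integrations in a monomial are applied form such a collection, and every laminar collection occurs. Hence $X_k$ is quasi-local, respectively nonlocal, exactly when the entries of its symbol lie in
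$$
\cQ_k=\sum_{T}R_k[\theta_I^{\pm1}:I\in T],\qquad\mbox{respectively}\qquad
\cN_k=\sum_{T}R_k[\xi_I^{-1},\eta_I^{-1}:I\in T],
$$
where $T$ runs over the laminar collections. These are $R_k$-submodules of $K_k$, graded by weight.

For vector fields $X$ and $Y$ we write $X\circ Y$ for the Fr\'echet derivative of $X$ along $Y$. Its symbol is
\begin{equation}\label{comp}
(X\circ Y)_k=\sum_{J}X_{k+1-|J|}\big(p_J,(p_i)_{i\notin J}\big)\,Y_{|J|}\big((p_i)_{i\in J}\big).
\end{equation}
Here $J$ runs over the nonempty subsets of $\{1,\dots,k\}$, and the output of $Y$ is inserted in the slot $p_J$ of $X$. We call $X$ the outer factor and $Y$ the inner factor.

A {\bf functional} is a series $H=H_1+H_2+\cdots$, where $H_k$ has degree $k+1$. We represent $H_k$ by the symbol of its variational derivative, which is a $(k+1)$-linear form symmetric in all the legs $0,\dots,k$. We call $H$ nonlocal or quasi-local if its variational derivative is. In the latter case $H$ has the quasi-local density $\sum_k (k+1)^{-1}\,u\cdot\delta H_k/\delta u$. The derivative $H\circ Y$ is given by (\ref{comp}), with $J$ running over the nonempty proper subsets of $\{0,\dots,k\}$.

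To treat both cases together, put $X\cdot Y=[X,Y]=X\circ Y-Y\circ X$ if $X$ is a vector field, and $X\cdot Y=X\circ Y$ if $X$ is a functional. Then
\begin{equation}\label{Jac}
(X\cdot Y)\cdot Z=(X\cdot Z)\cdot Y+X\cdot[Y,Z].
\end{equation}
The {\bf symmetries} and the {\bf conserved functionals} of $u_t=F$ are the solutions of $X\cdot F=0$.

\section{A criterion for quasi-locality}
For a partition $\pi$ of $\{0,\dots,k\}$ into blocks, let
$$L_\pi=\{p\in V_k:\ p_B=0\mbox{ for every block }B\}.$$

\begin{Def}
The order $v_\pi(g)$ of $g\in K_k$ along $\pi$ is the order in $\e$ of $g(p+\e P)$, for generic $p\in L_\pi$ and $P\in V_k$. If $v_\pi(g)\ge0$, the value $\bar g(p,P)$ at $\e=0$ is the limit of $g$ along $\pi$. We call $g$ regular if $v_\pi(g)\ge0$ for every $\pi$.
\end{Def}

The order is a valuation on $K_k$. The order of a tensor is the least order of its entries. The limit depends on $P$ only through the block sums $P_B$, and it is homogeneous of degree zero in them. For the partition with one block the limit is $g$ itself. For the {\bf finest} partition, into single legs, the order is the lowest weight.

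\begin{Thm}\label{T1}
An element of $\cN_k$ belongs to $\cQ_k$ if and only if it is regular.
\end{Thm}

\begin{Ex}
The symbol of $D_x^{-1}(u\Theta^2u-(\Theta u)^2)$ is $(\theta_1-\theta_2)^2/(\xi_1+\xi_2)$. It has nonnegative order along each partition with two blocks, but its weight is $-1$. Thus it is not enough to test the integrations one at a time.
\end{Ex}

For a single laminar collection, Theorem \ref{T1} follows from the primary decomposition of products of linear ideals due to Conca and Herzog \cite{CH}. The difficulty is that singularities coming from different collections may cancel. The next statement controls these cancellations.

\begin{Pro}\label{P1}
{\rm(a)} The module $\cQ_k$ has a graded free resolution whose $i$-th term is generated in weight $i$.

{\rm(b)} Let $\q\subset R_k$ be a prime ideal of height $h$, with residue field $\kappa$, which contains $\xi_J$ and $\eta_J$ for some nonempty $J\subset\{1,\dots,k\}$. If ${\rm Tor}^{R_k}_{h-1}(\cQ_k,\kappa)\ne0$, then $\q$ is the ideal of some $L_\pi$.
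\end{Pro}

Proposition \ref{P1} is proved in the Appendix.

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
The forms $\xi_I$ and $\eta_I$ have the same order along any $\pi$. Hence the elements of $\cQ_k$ are regular.

The regular elements of $\cN_k$ form a module. Suppose it is larger than $\cQ_k$, and choose an associated prime $\q$ of the quotient. There is then a regular $g\in\cN_k$ such that $\q=\{r\in R_k: rg\in\cQ_k\}$. In particular $g\notin(\cQ_k)_\q$.

If one of $\xi_I,\eta_I$ is a unit at $\q$, then adjoining $\theta_I^{\pm1}$ is the same as inverting both. Since $(\cQ_k)_\q\ne(\cN_k)_\q$, the ideal $\q$ contains some pair $\xi_J,\eta_J$, and its height $h$ is at least $2$.

Over the regular local ring $(R_k)_\q$, the Koszul complex identifies ${\rm Tor}_h(M,\kappa)$ with the set of elements of $M$ killed by $\q$. Therefore
$${\rm Tor}_{h-1}(\cQ_k,\kappa)\cong{\rm Tor}_h(K_k/\cQ_k,\kappa)\ne0.$$
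By Proposition \ref{P1}(b), $\q$ is the ideal of some $L_\pi$.

Let $B_1,\dots,B_s$ be the blocks of $\pi$ that do not contain $0$, so that $h=2s$. Complete $z=(p_{B_1},\dots,p_{B_s})$ to linear coordinates $(z,w)$ on $V_k$. Then $\kappa=\C(w)$. The forms $\xi_I,\eta_I$ are units at $\q$ unless $I$ is a union of the blocks $B_i$. It follows that $(\cQ_k)_\q$ is the localisation at $(z)$ of the graded $\kappa[z]$-module $Q=\kappa\otimes_\C\cQ_s(z)$.

After multiplying $g$ by a unit at $\q$, we may assume $(z)g\subset Q$. Let $\zeta$ be one of the coordinates $z$. The Koszul homology of $Q[\zeta^{-1}]$ with respect to $z$ vanishes, so
$$H_h(z;Q[\zeta^{-1}]/Q)\cong H_{h-1}(z;Q).$$
By Proposition \ref{P1}(a), the right-hand side is concentrated in degree $h-1$ in $z$. An element of $Q[\zeta^{-1}]/Q$ of degree $e$ that is killed by $(z)$ gives a class of degree $e+h$ on the left. Thus $e=-1$, and $g$ differs from an element of $Q$ by a nonzero function that is homogeneous of degree $-1$ in $z$. This gives $v_\pi(g)=-1$, a contradiction. $\diamond$

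\section{Symmetries and conservation laws of reversible equations}\label{S4}
Let $u_t=F$ be a reversible quasi-local system. The symbol of $F_1$ is an odd $d\times d$ matrix $\Lambda(p)$. Let $\Lambda^\circ$ be its part of weight one, so that $\Lambda(\e p)=\e\Lambda^\circ(p)+O(\e^3)$. We regard eigenvalues as algebraic functions of $p$, and consider the following conditions.
\begin{itemize}
\item[(A)] $\Lambda^\circ$ has $d$ distinct eigenvalues.
\item[(B)] No eigenvalue of $\Lambda$ has the form $\alpha\xi+\beta\eta$ with constant $\alpha,\beta$.
\item[(B$^\circ$)] No eigenvalue of $\Lambda^\circ$ has this form.
\end{itemize}
Condition (A) is automatic for scalar equations, and it implies that $\Lambda$ has distinct eigenvalues. Condition (B$^\circ$) implies (B).

\begin{Thm}\label{T2}
Let $u_t=F$ be a reversible quasi-local system satisfying {\rm(A)} and {\rm(B)}. Let $X$ be a nonlocal symmetry with odd linear part, or a nonlocal conserved functional.

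{\rm(i)} $X$ is quasi-local if and only if it has no terms of negative weight.

{\rm(ii)} If {\rm(B$^\circ$)} holds, then $X$ is quasi-local if and only if $X_1$ is.
\end{Thm}

In degree $k$ the determining equation reads
\begin{equation}\label{det}
\Omega X_k=-\sum_{a<k}X_a\cdot F_{k+1-a},\qquad \Omega X_k:=X_k\cdot F_1=\sum_{i=0}^k\Lambda^{(i)}X_k.
\end{equation}
Here $\Lambda^{(i)}$ applies $\Lambda(p_i)$ to leg $i$. On the output of a vector field it acts by left multiplication. We shall show that $\Omega^{-1}$ lowers the order along a partition by at most one, and that in suitable variables the right-hand side has positive order. Conditions (A) and (B) are assumed until the end of the proof.

\subsection{Resonances}
\begin{Pro}\label{P2}
Fix $k\ge1$ and a partition $\pi$, and let $\bar\Omega$ be the limit of $\Omega$ along $\pi$.

{\rm(a)} $\bar\Omega$ is diagonalisable over an algebraic extension. It is invertible if $\pi$ has a block with three or more legs. Otherwise its kernel is annihilated by the limit of $\Lambda^{(i)}+\Lambda^{(i')}$, for each block $\{i,i'\}$ with two legs.

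{\rm(b)} If $k\ge2$, then $\Omega$ is invertible. Moreover $v_\pi(\Omega^{-1})\ge-1$, provided that $\pi$ is not the finest partition or that {\rm(B$^\circ$)} holds.
\end{Pro}

\noindent{\bf Proof.}
We use power series in $\e$ over the algebraic closure of the field of functions of $(p,P)\in L_\pi\times V_k$. If $\{i\}$ is a block, then $p_i=0$, and $\e^{-1}\Lambda(\e P_i)$ has distinct eigenvalues at $\e=0$. Otherwise $p_i$ is generic in $\C^2$, and $\Lambda(p_i+\e P_i)$ has distinct eigenvalues at $\e=0$. In either case the matrix is diagonalised by an invertible matrix of power series. The same is then true of $\Omega$. Its eigenvalues are
$$\mu(\e)=\sum_{i=0}^k\lambda_i(p_i+\e P_i),$$
where each $\lambda_i$ is an eigenvalue of $\Lambda$.

Suppose $\mu(0)=0$. The sums $\mu_B=\sum_{i\in B}\lambda_i(p_i)$, for blocks with at least two legs, depend on independent sets of variables. Hence each of them is constant. Differentiation along $p_B=0$ gives $\nabla\lambda_i(p_i)=\nabla\lambda_j(p_j)$ for $i,j\in B$.

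If $|B|\ge3$, then $p_i$ and $p_j$ are independent, so $\lambda_i$ is affine. Its constant term is zero because $\Lambda(\e p)\to0$. This contradicts (B). If $B=\{i,i'\}$, then $\mu_B$ is a constant difference of two eigenvalues of $\Lambda(p_i)$, and it is zero for the same reason. This proves (a). The partition with one block gives the invertibility in (b).

Now let $k\ge2$ and $\mu(0)=0$. There are at least two blocks, so each $P_B$ is generic in $\C^2$. We have
$$\mu'(0)=\sum_{B=\{i,i'\}}P_B\cdot\nabla\lambda_i(p_i)+\sum_{B=\{i\}}\lambda_i^\circ(P_i),$$
where $\lambda_i^\circ$ is an eigenvalue of $\Lambda^\circ$. By (B), a term of the first sum depends nontrivially on $p_i$, which occurs in no other term. So $\mu'(0)\ne0$ unless $\pi$ is the finest partition. In that case the second sum has at least three terms. If it vanishes, the differentiation used above shows that $\lambda_i^\circ$ is linear, contrary to (B$^\circ$). Thus every eigenvalue of $\Omega$ has order at most one. $\diamond$

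\subsection{Normal form}
A transformation that removes a term of $F$ at generic wave vectors is in general singular along the resonant partitions. We therefore let the transformation depend on the partition.

A surjection $\rho$ from $\{0,\dots,k\}$ to $\{0,\dots,m\}$ merges legs. It maps $V_k$ onto $V_m$ by adding the corresponding $p_i$. Let $\rho\pi$ be the finest partition in which the image of each block of $\pi$ lies in one block. The space $L_\pi$ is spanned by the points having opposite entries at two legs of one block and zeros elsewhere. Hence $\rho L_\pi=L_{\rho\pi}$, and
\begin{equation}\label{pull}
v_\pi\big(g(\rho p)\big)=v_{\rho\pi}(g),\qquad g\in K_m .
\end{equation}
Limits are compatible with this substitution as well.

\begin{Def}
A family $X$ assigns to every $k\ge1$ and every partition $\pi$ of $\{0,\dots,k\}$ a tensor $X_{k,\pi}$ with entries in $K_k$. We require that each permutation $\sigma$ of the legs $1,\dots,k$ (of all legs, for a functional) carries $X_{k,\pi}$ to $X_{k,\sigma\pi}$. The component $X_k$ is regular if $v_\pi(X_{k,\pi})\ge0$ for all $\pi$. It is normal if, in addition, $\bar\Omega\bar X_{k,\pi}=0$ for all $\pi$, the limits being taken along $\pi$.
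\end{Def}

An ordinary symbol is a family that does not depend on $\pi$. Parity of a family refers to the substitution $p\mapsto-p$.

In the term of (\ref{comp}) indexed by $J$, the outer factor is evaluated at $\rho'p$, where $\rho'$ merges $J$ into one leg. The inner factor is evaluated at $\rho''p$, where $\rho''$ merges the complement of $J$ into the output. We define $(X\circ Y)_{k,\pi}$ by the same formula, using the member of $X$ indexed by $\rho'\pi$ and the member of $Y$ indexed by $\rho''\pi$.

Identity (\ref{Jac}) remains true for families. Indeed, it is a term-by-term cancellation of triple compositions, and the partition attached to a factor depends only on which legs have been merged. By (\ref{pull}), compositions of regular families are regular.

\begin{Pro}\label{P3}
Let $Y$ be an odd normal family of vector fields. Let $X$ be an odd normal family of vector fields, or a normal family of functionals. Then $v_\pi((X\cdot Y)_{k,\pi})\ge1$ for all $k$ and $\pi$.
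\end{Pro}

\noindent{\bf Proof.}
We first describe the limit of a normal family along a partition. By Proposition \ref{P2}(a), it is zero unless every block has at most two legs. Let $\{i,i'\}$ be a block, and fix the indices on all other legs.

If both legs are inputs, we obtain a bilinear form $\beta$ such that
$$\beta(\Lambda(p_i)v,v')=\beta(v,\Lambda(p_i)v').$$
It is diagonal in an eigenbasis of $\Lambda(p_i)$, and in particular symmetric. If $i'$ is the output, we obtain a matrix $\phi(p_i)$ commuting with $\Lambda(p_i)$. It is diagonal in the same basis.

For an odd family of vector fields we can say more. Let $\sigma$ exchange the two legs in every block consisting of two inputs. It preserves $\pi$ and the block sums $P_B$. Using in turn the symmetry of the family and of the forms $\beta$, oddness, and homogeneity in $P$, we get
$$\bar Y(p,P)=\bar Y(\sigma p,P)=-\bar Y(-\sigma p,-P)=-\bar Y(-\sigma p,P).$$
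For $p\in L_\pi$, the point $-\sigma p$ differs from $p$ only by a change of sign in the block of the output. Hence $\bar Y=0$ if the output is a block by itself. If its block is $\{0,i\}$, then
\begin{equation}\label{odd}
\phi(-p_i)=-\phi(p_i),
\end{equation}
with all other arguments held fixed.

Now take the limit along $\pi$ of the term of $X\circ Y$ indexed by $J$. The inner factor vanishes unless $J=C\cup\{i\}$, where $C$ is a union of blocks with at most two legs and the block of $i$ is not contained in $J$. The set $C$ may be empty. The outer factor then vanishes unless all remaining blocks have at most two legs. So the block of $i$ is a pair $\{i,i'\}$.

Suppose that $i'$ is an input, as it always is for a functional. The terms indexed by $C\cup\{i\}$ and $C\cup\{i'\}$ have the same outer limit $\beta$. In both, the pair carries the wave vectors $p_i,-p_i$ and the block sum $P_i+P_{i'}+P_C$. The inner limits are $\phi(p_i)$ and $\phi(-p_i)$. The two terms add up to
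$$\beta(\phi(p_i)v,v')+\beta(v,\phi(-p_i)v').$$
This is zero by (\ref{odd}), since $\beta$ and $\phi$ are diagonal.

Suppose that $i'$ is the output. Let $C'$ be the union of the blocks outside $C\cup\{0,i\}$. The term is a product $\phi_X\phi_Y$ of two diagonal matrices, where $\phi_X$ involves the legs in $C'$ and $\phi_Y$ those in $C$. The term of $Y\circ X$ indexed by $C'\cup\{i\}$ is $\phi_Y\phi_X$. They cancel in $[X,Y]$. $\diamond$

\medskip
Let $T$ be a regular even family of vector fields, concentrated in one degree $k\ge2$. By (\ref{Jac}), the transformation
\begin{equation}\label{exp}
X\mapsto X+X\cdot T+\tfrac12(X\cdot T)\cdot T+\cdots
\end{equation}
respects the operation $X\cdot Y$. Its inverse is obtained from $-T$. Both preserve parity, leave the components with index below $k$ unchanged, and preserve regularity. By (\ref{pull}) they also preserve nonnegativity of the orders along the finest partitions, because $\rho\pi$ is finest when $\pi$ is.

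\begin{Pro}\label{P4}
A sequence of transformations {\rm(\ref{exp})}, one for each $k\ge2$, takes $F$ to an odd normal family.
\end{Pro}

\noindent{\bf Proof.}
The family $F$ is regular and odd, and $F_1$ is normal. Suppose that the components of degree below $k$ have been made normal. Transformation (\ref{exp}) replaces $F_k$ by $F_k-\Omega T$.

Fix $\pi$. The limits along $\pi$ form a field, over which the kernel and the image of $\bar\Omega$ are complementary by Proposition \ref{P2}(a). We can therefore choose $T_\pi$, with $v_\pi(T_\pi)\ge0$, so that the limit of $F_{k,\pi}-\Omega T_\pi$ lies in the kernel.

The operator $\Omega$ commutes with permutations of the inputs, so averaging over them makes $T$ a family with the same property. Since $F_k$ and $\Omega$ are odd, we may also replace $T$ by its even part. $\diamond$

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
Only sufficiency needs proof. If $X$ is a symmetry, then its even part is also a symmetry, and it has no linear term. It vanishes by (\ref{det}) and the invertibility of $\Omega$. So $X$ is odd in this case.

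Apply the transformations of Proposition \ref{P4} to $F$ and $X$, and call the results $\tilde F$ and $\tilde X$. They satisfy (\ref{det}). We show by induction that $\tilde X_k$ is normal.

The component $\tilde X_1=X_1$ is regular by hypothesis and satisfies $\Omega X_1=0$, so it is normal. If the components with index below $k$ are normal, then Proposition \ref{P3} and (\ref{det}) give
\begin{equation}\label{one}
v_\pi(\Omega\tilde X_{k,\pi})\ge1\qquad\mbox{for every }\pi.
\end{equation}
Proposition \ref{P2}(b) now gives $v_\pi(\tilde X_{k,\pi})\ge0$, except for the finest partition in case (i). There the inequality follows from the hypothesis on weights. Thus $\tilde X_k$ is regular, and (\ref{one}) says that it is normal.

Undoing the transformations, of which only finitely many affect a given degree, we find that every $X_k$ is regular. Its entries lie in $\cN_k$, so they lie in $\cQ_k$ by Theorem \ref{T1}. $\diamond$

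\begin{Rem}
The conclusion for $X_1,\dots,X_m$ uses {\rm(\ref{det})} only for $k\le m$. Hence Theorem \ref{T2} also holds for approximate symmetries of any degree in the sense of {\rm\cite{MNW}}, whether or not the equation is integrable.
\end{Rem}

\subsection{The scalar case}
For a scalar equation the conditions on the linear part of the symmetry can often be removed. Write $\omega$ and $\omega^\circ$ for $\Lambda$ and $\Lambda^\circ$. The three-wave resonance variety $\Gamma$ is defined by
$$\omega(p_0)+\omega(p_1)+\omega(p_2)=0$$
in the open subset of $V_2$ where all six coordinates $\xi_i,\eta_i$ are nonzero.

\begin{Thm}\label{T3}
Let $u_t=F$ be a reversible quasi-local scalar equation such that $\omega^\circ$ is not linear. Suppose that the symbol $F_2$ does not vanish identically on any irreducible component of $\Gamma$. Then every nonlocal symmetry is odd and quasi-local.
\end{Thm}

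\noindent{\bf Proof.}
Let the Laurent polynomial $f$ be the symbol of the linear part of the symmetry. On $\Gamma$, equation (\ref{det}) for $k=2$ gives the Zakharov--Schulman relation
\begin{equation}\label{ZS}
f(p_1+p_2)=f(p_1)+f(p_2).
\end{equation}
The variety $\Gamma$ is invariant under $p\mapsto-p$ and under permutations of the three legs. So the even part $f_+$ of $f$ satisfies $f_+(p_0)=f_+(p_1)+f_+(p_2)$ and the two permuted relations. Hence $f_+(p_2)=0$ on $\Gamma$.

Fix $P=(1,\theta)$ with generic $\theta$. The function
$$\Psi(p,\e)=\e^{-1}\big(\omega(p+\e P)-\omega(p)-\omega(\e P)\big)$$
is holomorphic near $(\C^*)^2\times\{0\}$, and $\Psi(p,0)=P\cdot\nabla\omega(p)-\omega^\circ(P)$. Since $\omega^\circ$ is not linear, this Laurent polynomial in $p$ is nonconstant and has a nonzero constant term. It therefore has a zero $p^*\in(\C^*)^2$.

Apply Hurwitz's theorem on a generic line through $p^*$. It gives zeros $p(\e)\to p^*$ of $\Psi(\cdot,\e)$. For all small $\e\ne0$ the point with $p_1=p(\e)$ and $p_2=\e P$ lies in $\Gamma$. Thus $f_+(\e P)=0$, and (\ref{ZS}) shows that $f(\e P)\to0$. As $\theta$ is generic, $f$ is odd and has only positive weights. Theorem \ref{T2}(ii) applies. $\diamond$

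\subsection{Examples}
\begin{Ex}
Consider the KP equation {\rm(\ref{KP})}, the mKP equation
$$u_t=u_{xxx}-\tfrac32u^2u_x+3\Theta u_y+3u_x\Theta u,$$
and the Harry Dym equation
$$U_t=U^3U_{xxx}-6U_y\Theta(U^{-1})-3U\big(\Theta(U^{-1})\big)_y,$$
expanded at $U=1+u$ with $\Theta1=0$. In all three cases $\omega=\xi^3+3\eta^2/\xi$. The components of $\Gamma$ are $\theta_1-\theta_2=\pm(\xi_1+\xi_2)$, with coordinates $\xi_1,\xi_2,\theta_2$. On each component $F_2$ is a polynomial in $\theta_2$, with leading term
$$6(\xi_1+\xi_2),\qquad 3(\xi_1+\xi_2)\theta_2,\qquad 3(\xi_1+\xi_2)\theta_2^2$$
respectively. By Theorem \ref{T3}, all nonlocal symmetries of these equations are quasi-local.
\end{Ex}

\begin{Ex}
The nine equations of order three and the five of order five listed in {\rm\cite[Theorems 1 and 2]{NF}} are reversible. They include the Gardner, Veselov--Novikov, BKP and CKP equations. Each contains $\Theta u_y$ with a nonzero coefficient, so {\rm(B$^\circ$)} holds at a generic constant solution. Theorem \ref{T2}{\rm(ii)} applies to all of them.

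It also applies to the $(2+1)$--dimensional Boussinesq system
$$u_t=2w_x,\qquad w_t=\tfrac23(u_y-uu_x)-\tfrac16u_{xxx},$$
for which the eigenvalues of $\Lambda^\circ$ are $\pm(4\xi\eta/3)^{1/2}$.
\end{Ex}

The next two examples show that the conjecture is false without restrictions.

\begin{Ex}
Oddness of the linear part cannot be dropped from Theorem \ref{T2}{\rm(i)}. The substitution $x=s+W(s)$, $u=D_xW$ takes the commuting flows $W_t=W_{sss}$ and $W_\tau=W$ to
$$u_t=D_x^2\big((1-u)^{-3}u_x\big),\qquad u_\tau=u-u^2-u_xD_x^{-1}u .$$
The equation is reversible and satisfies {\rm(A)} and {\rm(B)}, and the symmetry has weight zero. Its quadratic symbol $-(\xi_1+\xi_2)^2/(\xi_1\xi_2)$ has order $-1$ along $\{\{1\},\{0,2\}\}$.
\end{Ex}

\begin{Ex}
Regard the $2\times2$ matrix KP equation as a quasi-local system for four commuting unknowns. It satisfies {\rm(B$^\circ$)}, but it violates {\rm(A)}, and it contains the even term $[u,\Theta u]$, a matrix commutator. Its next flow, computed in {\rm\cite{W06}}, has an odd quasi-local linear part. The cubic part of that flow is a nonzero multiple of $[u,D_x^{-1}[u,\Theta u]]$, which has weight $-1$.
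\end{Ex}

\section{The noncommutative case}
The last example shows that $\Theta$ must be modified when the variables do not commute. The relation $b=\Theta a$ says that the form $a\,dx+b\,dy$ is closed. We replace closedness by flatness.

Let $\cA$ be the algebra of formal series without constant term in noncommuting dependent variables, whose terms have rational unsymmetrised symbols as in \cite{W06}. The derivations $D_x$ and $D_y$ are invertible on $\cA$. Write $C_ab=ab-ba$. The equation
\begin{equation}\label{flat}
D_ya-D_xb+C_ab=0
\end{equation}
determines each of $a,b\in\cA$ uniquely from the other, degree by degree:
$$b=\Phi(a):=\sum_{j\ge0}(D_x^{-1}C_a)^j\Theta a,\qquad
a=\Phi^{-1}(b)=\sum_{j\ge0}(D_y^{-1}C_b)^j\Theta^{-1}b .$$

\begin{Def}
The noncommutative quasi-local ring $\cU(\Phi)$ is the smallest subalgebra of $\cA$ that contains the dependent variables and is stable under $D_x$, $D_y$, $\Phi$, $\Phi^{-1}$ and sums of series whose lowest degrees tend to infinity.
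\end{Def}

The nonlocal terms found in \cite{W06} come from this one operation. The quadratic part of $\Phi(u)$ is $D_x^{-1}C_u\Theta u$, and
$$(D_x+\tfrac12C_u)^{-1}u_y=-2\Phi(-u/2),\qquad (D_y-C_u)^{-1}u_x=\Phi^{-1}(u).$$

The three types of Lax operator in \cite{W06} have the form $L=M-D_y$, where
\begin{equation}\label{M}
M=D_x^n+\sum_{i=0}^{n-1}u^{(i)}D_x^i+D_x^{-1}v\quad(n\ge2)\qquad\mbox{or}\qquad M=u+D_x^{-1}v .
\end{equation}
The first type is the specialisation $u^{(n-1)}=v=0$. Let $S=D_x+\sum_{j\ge0}s_jD_x^{-j}$, with $s_j\in\cA$, be the operator commuting with $L$. The flows are $L_{t_i}=[(S^i)_{\ge k},L]$, with $k=0$ for the first type and $k=1$ for the others.

\begin{Thm}\label{T4}
{\rm(i)} Making the variables commute maps $\cU(\Phi)$ onto the ring of commutative quasi-local series.

{\rm(ii)} For each operator {\rm(\ref{M})}, the coefficients of $S$, and hence all the flows, belong to $\cU(\Phi)$.
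\end{Thm}

The proof uses the expansion of $D_x$ in powers of $S$, a standard source of conservation laws for Lax equations \cite{Wi,FMP}.

\medskip\noindent{\bf Proof.}
Symmetrisation of symbols is a homomorphism that preserves degrees, commutes with $D_x$ and $D_y$, and turns $\Phi^{\pm1}$ into $\Theta^{\pm1}$. This gives (i).

Every pseudo-differential operator has a unique expansion $A=\sum c_jS^j$. Put $\langle A\rangle=\sum c_jz^j$, where $z$ is a central constant. Write
$$\langle D_x\rangle=z+a,\qquad a=\sum_{j\ge0}a_jz^{-j},\qquad \langle M\rangle=m+b,$$
with $m=z^n$ and $m=0$ in the two cases of (\ref{M}). The coefficients of $a$ and $b$ lie in $\cA$.

The relation $[S,L]=0$ says that $S_y=[M,S]$. Therefore
\begin{equation}\label{rules}
\langle D_xA\rangle=D_x\langle A\rangle+\langle A\rangle(z+a),\qquad
\langle A_y+AM\rangle=D_y\langle A\rangle+\langle A\rangle(m+b).
\end{equation}
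Compute $\langle D_xM\rangle$ by the first rule with $A=M$, and by the second with $A=D_x$. Comparing the results gives (\ref{flat}). Thus $b=\Phi(a)$.

The coefficient of $z^{-j}$ in $\Phi(a)$ depends only on $a_0,\dots,a_j$, and it lies in $\cU(\Phi)$ if they do. To see this, truncate $a$ after $a_j$. Modulo terms of high degree, $\Phi(a)$ is then a polynomial in $z^{-1}$ whose values at complex numbers lie in $\cU(\Phi)$. Its coefficients are recovered by interpolation. The same holds for $\Phi^{-1}$.

By (\ref{rules}) and induction on $i\ge1$, the coefficient of $z^{i-1-j}$ in $\langle D_x^i\rangle$ is $ia_j$ plus a differential polynomial in $a_0,\dots,a_{j-1}$. The series $r=\langle D_x^{-1}v\rangle$ satisfies $D_xr+r(z+a)=v$. So its coefficient of $z^{-j}$ is a differential polynomial in $v,a_0,\dots,a_{j-2}$.

In the first case of (\ref{M}), take the coefficient of $z^{n-1-j}$ in $\langle M\rangle=z^n+\Phi(a)$. On the left it is $na_j$ plus a differential polynomial in the dependent variables and $a_0,\dots,a_{j-1}$. On the right it involves only $a_l$ with $l\le j-n+1<j$. In the second case, the coefficient of $z^{-j}$ in $a=\Phi^{-1}(u+r)$ expresses $a_j$ through $u,v,a_0,\dots,a_{j-2}$. In both cases $a_j\in\cU(\Phi)$ by induction.

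Finally, the coefficient of $D_x^{-j}$ in $D_x=S+\sum_l a_lS^{-l}$ shows that $s_j+a_j$ is a differential polynomial in the $s_l$ and $a_l$ with $l<j$. Hence $s_j\in\cU(\Phi)$. $\diamond$

\section{Conclusion}
For a reversible quasi-local system satisfying (A) and (B$^\circ$), the quasi-locality of an odd symmetry or of a conserved functional is decided by its lowest term. In a search for symmetries with odd quasi-local linear part, nothing is therefore lost by working in the ring of Mikhailov and Yamilov instead of allowing arbitrary nested integrals. For noncommuting variables, the hierarchies with scalar Lax operators lie in the ring obtained by replacing $\Theta$ with $\Phi$.

Theorem \ref{T2} does not cover systems such as the Davey--Stewartson equation, whose linear part is even. We also do not know whether reversibility of the equation can be removed from Theorem \ref{T2}(ii) in the scalar case.

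\section*{Appendix: Proof of Proposition \ref{P1}}
{\bf The complex.}
For each nonempty $I\subset\{1,\dots,k\}$, introduce an invertible commuting variable $t_I$ of weight $0$, and an exterior variable $e_I$ of weight $1$ and homological degree $1$. Consider the Koszul differential
$$\partial e_I=\xi_It_I-\eta_I .$$
The support of a monomial in these variables is the collection of sets $I$ that occur in it. Let $C$ be the free $R_k$-module spanned by the monomials with laminar support. The differential does not enlarge supports. So $C$ is a bounded complex, and its $i$-th term is generated in weight $i$. The substitution $t_I\mapsto\theta_I$ maps $H_0(C)$ onto $\cQ_k$.

\medskip\noindent{\bf Its fibres.}
Let $\q$ be any prime ideal, of height $h$ and with residue field $\kappa$. Let $\cZ$ consist of the sets $I$ for which both $\xi_I$ and $\eta_I$ lie in $\q$. Let $\cL$ consist of those for which exactly one of them does, and denote that form by $\ell_I$.

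Let $A_I$ be the complex $\kappa[t_I^{\pm1}]e_I\to\kappa[t_I^{\pm1}]$. Inside the tensor product of all the $A_I$, we have
$$C\otimes\kappa=\sum_{T}\ \bigotimes_{I\in T}A_I,$$
where $T$ is laminar and the other factors are filled by $1$. There are three cases.
\begin{itemize}
\item If $I\notin\cZ\cup\cL$, then $A_I$ is the direct sum of $\kappa\cdot1$ and an acyclic complex.
\item If $I\in\cL$, then the differential is bijective. So $A_I$ is the direct sum of the complex $\kappa\cdot\partial^{-1}1\to\kappa\cdot1$ and an acyclic complex.
\item If $I\in\cZ$, then the differential is zero. So $A_I=\kappa\cdot1\oplus A_I'$, with $A_I'$ in homological degrees $0$ and $1$.
\end{itemize}
Expand the tensor products, and discard the summands that contain one of the acyclic complements. Up to homology, what remains is
$$\bigoplus_{S}\Big(\bigotimes_{I\in S}A_I'\Big)\otimes\tilde C(\Delta_S).$$
Here $S$ runs over the laminar subsets of $\cZ$. The faces of the simplicial complex $\Delta_S$ are the $T\subset\cL$ for which $S\cup T$ is laminar. Its augmented chain complex $\tilde C(\Delta_S)$ has the faces with $j$ vertices in degree $j$. Consequently, if $H_i(C\otimes\kappa)\ne0$, then there are $S$ and $j\ge0$ with
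\begin{equation}\label{ij}
i\le|S|+j,\qquad \tilde H_{j-1}(\Delta_S;\kappa)\ne0 .
\end{equation}

Let $W$ be the space of linear forms in $\q$, and put $w=\dim W\le h$. Let $W_S\subset W$ be spanned by the $\xi_I,\eta_I$ with $I\in S$. From each $I\in S$ remove the smaller members of $S$ that it contains, and let $B_1,\dots,B_s$ be the nonempty sets so obtained. They are disjoint, and the forms $\xi_{B_i},\eta_{B_i}$ are a basis of $W_S$. Thus $\dim W_S=2s$, and $W_S$ generates the ideal of some $L_\pi$. The members of $S$ are unions of the $B_i$, so $|S|\le2s-1$ when $S\ne\emptyset$.

\medskip\noindent{\bf First estimate.}
We claim that if $j\ge1$ in (\ref{ij}), then
\begin{equation}\label{e1}
j\le w-2s-1 .
\end{equation}
For a nonempty face $T$ of $\Delta_S$, let $E(T)$ be the span of $W_S$ and the $\ell_I$ with $I\in T$. Let $\Pi$ be the set of these spaces, ordered by inclusion. Each of them is strictly larger than $W_S$, because $W_S$ contains $\xi_I$ if and only if it contains $\eta_I$.

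Choose a minimal member $I$ of $T$. Let $I'$ be obtained from $I$ by removing the members of $S$ contained in it. Then $p_{I'}\equiv p_I$ modulo $W_S$. Hence $I'$ is nonempty, $I'\in\cL$, and $\ell_{I'}\in E(T)$. Every member of $S\cup T$ either contains $I'$ or is disjoint from it.

Say that a linear form is constant on $I'$ if its coefficients of $\xi_i$, $i\in I'$, are equal, and likewise its coefficients of $\eta_i$. Every form in $E(T)$ is constant on $I'$. So any $J$ with $\ell_J\in E(T)$ contains $I'$ or is disjoint from it. The subcomplex of $\Delta_S$ on these vertices $J$ is therefore a cone with apex $I'$.

Quillen's fibre lemma \cite[Proposition 1.6]{Qu} states that an order-preserving map of posets is a homotopy equivalence if the inverse image of every set $\{x:x\le y\}$ is contractible. We have just checked this condition for $T\mapsto E(T)$. Thus $\Delta_S$ is homotopy equivalent to the order complex of $\Pi$. If $W\in\Pi$, that complex is contractible. Otherwise a chain in $\Pi$ has at most $w-2s-1$ members. This proves (\ref{e1}).

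\medskip\noindent{\bf Second estimate.}
We claim that if $S=\emptyset$, $j\ge1$ and $\cZ\ne\emptyset$, then
\begin{equation}\label{e2}
j\le w-2 .
\end{equation}
Suppose that $j=w-1$. Then $W\notin\Pi$, and there is a nonzero reduced cycle made of chains $E_1\subset\dots\subset E_{w-1}$ in $\Pi$, with $\dim E_a=a$. Take $J\in\cZ$, and let $U$ be the plane spanned by $\xi_J$ and $\eta_J$.

For a chain in the cycle write $E_{w-1}=E(T)$, and take $I'$ as above. The hyperplane $E(T)$ of $W$ contains a nonzero element of $U$. Hence $J$ contains $I'$ or is disjoint from it. If $U\not\subset E(T)$, then every form in $W=E(T)+U$ is constant on $I'$. In that case $\Delta_\emptyset$ is a cone, which is impossible. So $U\subset E_{w-1}$ for every chain in the cycle.

The boundary of the cycle vanishes. Hence, for each chain in it and each $a$, the cycle contains another chain that differs only in the $a$-th member, say $E_a'\ne E_a$. Then $E_{a-1}=E_a\cap E_a'$, where $E_0=0$. Descending induction on $a$ gives $U\subset E_0$, a contradiction. This proves (\ref{e2}).

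\medskip\noindent{\bf End of the proof.}
By (\ref{ij}), (\ref{e1}) and (\ref{e2}), a nonzero $H_i(C\otimes\kappa)$ falls under one of the following cases.
\begin{enumerate}
\item $S=\emptyset$ and $j=0$. Then $i=0$.
\item $S=\emptyset$ and $j\ge1$. Then $i\le h-1$, and $i\le h-2$ if $\cZ\ne\emptyset$.
\item $S\ne\emptyset$ and $j\ge1$. Then $i\le h-2$.
\item $S\ne\emptyset$ and $j=0$. Then $i\le2s-1\le h-1$. The equality $i=h-1$ forces $\q$ to be generated by $W_S$.
\end{enumerate}
In all cases $i<\max(h,1)$.

We now argue as in the acyclicity lemma of Peskine and Szpiro \cite{PS}. Let $i$ be the largest index with $H_i(C)\ne0$, and let $\q$ be any associated prime of $H_i(C)$. Localise at $\q$, and tensor with the Koszul resolution of $\kappa$. The homology in the top degree $i+h$ is
$$H_{i+h}(C\otimes\kappa)\cong{\rm Hom}(\kappa,H_i(C)_\q)\ne0 .$$
Hence $i+h<\max(h,1)$, that is, $i=h=0$. So $C$ is a resolution of the torsion-free module $H_0(C)$. The fibre at $\q=0$ shows that this module has rank one. Its surjection onto $\cQ_k$ is therefore an isomorphism, which proves (a).

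It follows that ${\rm Tor}_i(\cQ_k,\kappa)=H_i(C\otimes\kappa)$ for every prime $\q$. In (b) we have $\cZ\ne\emptyset$ and $h\ge2$. Only the fourth case then allows $i=h-1$, and in that case $\q$ is the ideal of some $L_\pi$. $\diamond$

\end{document}
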